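# Correcting Matrix Products by Trimming and Halving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gąsieniec, Levcopoulos, Lingas, Pagh and Tokuyama showed that $k$ wrong entries in the product of two $n\times n$ matrices over a ring can be corrected in randomized $O((n+k\log k\log\log k)\,n\log n)$ time. We give a short proof whose only tool is Freivalds' test. It uses no hashing, polynomial multiplication or precomputed tables, and it does not need to know $k$. It also yields the slightly better bound $O((n+k\log k)\,n\log n)$. Separately, we give a short proof of their deterministic $\tilde O(kn^2)$ bound, where $\tilde O$ hides polylogarithmic factors.

## 1 Introduction

A matrix product returned by unreliable hardware or by a remote machine may be wrong in a few places. Freivalds [4] showed how to notice this in randomized $O(n^2)$ time. Gąsieniec et al. [5] asked for the cost of repairing the product when at most $k$ entries are wrong. Their main result is a randomized $\tilde O(n^2+kn)$-time algorithm over an arbitrary ring [5, Section 6]. It follows Pagh's compressed matrix multiplication [9]: the entries are hashed to coefficients of polynomials, the polynomials are multiplied by a fast algorithm, and a majority vote recovers each error.

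Over a ring, correction is equivalent to computing a sparse product [7], and both problems have been studied further. Roche [12] uses sparse interpolation over fields. Abboud et al. [1] reduce the problem to dense rectangular multiplication. Bennett et al. [2] and Graia [6] use sparse recovery schemes. These works reach stronger bounds in various ranges of the parameters, with additional machinery.

The simplest earlier approach that we know, and the closest to ours, is the output-sensitive algorithm of Williams and Yu for fields [14, Section 6]; see also the account in [10]. It splits the product into quadrants and recurses on those that a randomized test finds to be nonzero. Related recursions appear in [7, 10]. If such a recursion applies Freivalds' test from scratch, an $m\times m$ block costs $\Theta(mn)$ time, and $k$ evenly spread errors cost $\Omega(\sqrt k\,n^2)$. To reach $\tilde O(n^2+kn)$ it needs a faster test for blocks, for instance one based on precomputed partial sums of randomly weighted rows and columns.

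In this paper, we keep the divide-and-conquer plan and dispense with the faster test. Freivalds' test tells us which rows and columns of a block are wrong, so we can delete all the others. We call this *trimming*. A trimmed block has no more rows, and no more columns, than there were errors in it, and so the plain test is already cheap enough for its two halves.

Trimming is not new. It is performed once in [5, Section 5], before the matrix is cut into strips, and correct rows or columns are discarded between rounds of sparse recovery in [2, 12]. Our observation is that trimming after every halving solves the whole problem.

We describe trimming in Section 3 and prove the main theorem in Section 4. These sections rely on no outside result. Section 5 is an independent supplement on the deterministic bound of [5]. In Final Remarks, we reduce the number of random bits. Table 1 compares the bounds.

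| Result | Type | Bound $k$ | Time |
|---|---|---|---|
| [5, Section 6] | randomized | known | $O((n+k\log k\log\log k)\,n\log n)$ |
| Theorem 4.1 | randomized | unknown | $O((n+k\log k)\,n\log n)$ |
| [5, Section 4] | deterministic | known | $\tilde O(kn^2)$ |
| Theorem 5.1 | deterministic | known | $O(kn^2\log n\log\log n)$ |

*Table 1. Correcting at most $k$ errors in an $n\times n$ product over an arbitrary ring.*

## 2 Preliminaries

Throughout, $A$, $B$ and $C'$ are $n\times n$ matrices over a ring $U$, which need not be commutative. We assume $n\ge2$ and $k\ge1$, and logarithms are to base 2. Ring operations, comparisons of ring elements with zero, and operations on indices take unit time. As in [5], *almost surely* means with probability at least $1-n^{-\alpha}$, where $\alpha\ge1$ is an arbitrary constant fixed in advance.

Let $E=(e_{ij})=AB-C'$. An *error* is a position $(i,j)$ with $e_{ij}\ne0$. To *recompute* an entry of $C'$ is to replace it by the dot product of the corresponding row of $A$ and column of $B$. This takes $O(n)$ time.

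A *block* is a set of positions $I\times J$, where $I,J\subseteq\{1,\dots,n\}$ need not be intervals. We write $E(I,J)$ for the corresponding submatrix, $A(I,*)$ for the rows of $A$ indexed by $I$, and $B(*,J)$ for the columns of $B$ indexed by $J$. Multiplying a matrix by a $0/1$ vector means adding up the selected columns or rows.

## 3 Trimming a block

Let $t=\lceil(\alpha+3)\log n\rceil+1$. To *trim* a block $I\times J$, we run Freivalds' test on it $t$ times from each side. In each repetition, we draw fresh uniformly random vectors $x\in\{0,1\}^J$ and $y\in\{0,1\}^I$ and compute

$$
\begin{aligned}
E(I,J)\,x&=A(I,*)\,\bigl(B(*,J)\,x\bigr)-C'(I,J)\,x,\\
y^TE(I,J)&=\bigl(y^TA(I,*)\bigr)\,B(*,J)-y^TC'(I,J).
\end{aligned}
$$

After all repetitions, we delete from $I$ each row whose coordinate in the first vector was zero every time. Likewise, we delete from $J$ each column whose coordinate in the second vector was zero every time.

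The following lemma is Freivalds' argument [4].

**Lemma 3.1.** *Trimming $I\times J$ takes $O(tn(|I|+|J|))$ time. A row or column with no error inside $I\times J$ is always deleted. A row or column with an error inside $I\times J$ is deleted with probability at most $2^{-t}$.*

*Proof.* Evaluating the right-hand sides as bracketed takes $O(n|I|+n|J|+|I||J|)$ time, and $|I||J|\le n|I|$.

A zero row of $E(I,J)$ gives a zero coordinate for every $x$. If $e_{ij}\neq0$ with $(i,j)\in I\times J$, then flipping $x_j$ changes the $i$-th coordinate of $E(I,J)x$ by $\pm e_{ij}$. Hence this coordinate vanishes for at most half of the vectors $x$, and it vanishes $t$ times in a row with probability at most $2^{-t}$. The argument for columns is the same. ∎

## 4 Correcting at most $k$ errors

We maintain a list of pairwise disjoint blocks that are suspected of containing errors. Empty blocks are dropped whenever they arise. To *halve* a block $I\times J$ is to replace it by $I\times J_1$ and $I\times J_2$, where $J_1,J_2$ partition $J$ and each has at most $\lceil|J|/2\rceil$ elements.

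> **Algorithm 1**
>
> *Input:* $n\times n$ matrices $A,B,C'$.
>
> *Output:* $AB$, almost surely.
>
> 1. Start with the single block $\{1,\dots,n\}^2$ and trim it.
> 2. **While** some block has more than one column, halve every block and trim all the halves.
> 3. Recompute the entries of $C'$ in the remaining blocks and output $C'$.

An iteration of Step 2 is called a *round*.

**Theorem 4.1.** *Let $A,B,C'$ be $n\times n$ matrices over a ring such that $C'$ and $AB$ disagree in at most $k$ positions. Without being given $k$, Algorithm 1 outputs $AB$ almost surely. Every run takes $O((n+k\log k)\,n\log n)$ time.*

*Proof.* By Lemma 3.1, a row or column survives a trimming only if it has an error inside the block being trimmed. The blocks trimmed in one round are disjoint, so they contain at most $k$ errors altogether. Hence, after Step 1 and after every round, the blocks $I\times J$ on the list satisfy

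$$
\sum|I|\le k\qquad\text{and}\qquad\sum|J|\le k. \tag{4.1}
$$

Step 1 takes $O(tn^2)$ time. By (4.1), the halves trimmed in a round have at most $2k$ rows and $k$ columns in total, so a round takes $O(tkn)$ time. The block left by Step 1 has at most $\min\{k,n\}$ columns, so there are at most $\lceil\log\min\{k,n\}\rceil$ rounds. In Step 3 every block has one column, so by (4.1) at most $k$ entries are recomputed, in $O(kn)$ time. Since $t=O(\log n)$, the time bound follows.

Step 3 writes only correct values. The output is therefore $AB$ unless some trimming deletes an error from the block containing it. A fixed error takes part in at most $1+\lceil\log n\rceil\le n$ trimmings. In each of them, whatever happened earlier, its row or its column is deleted with probability at most $2\cdot2^{-t}$, by Lemma 3.1. There are at most $n^2$ errors, so the algorithm fails with probability at most $2n^3\,2^{-t}\le n^{-\alpha}$. ∎

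## 5 A deterministic algebraic approach

The deterministic $\tilde O(kn^2)$ bound in [5, Section 4] is obtained by isolating errors modulo many primes, first within rows and then within columns. Here we use a single prime and a single pass. Unlike the proof in [5], this one is not combinatorial. It uses the theorem of Cantor and Kaltofen [3] that two polynomials of degree less than $m$ over an arbitrary ring can be multiplied with $O(m\log m\log\log m)$ ring operations.

We take Pagh's polynomial identity [9] and replace its hash functions by lines. Isolating points by lines in many directions is a classical idea of discrete tomography [11]. A different deterministic variant of Pagh's method, for real matrices, is due to Kutzkov [8].

**Theorem 5.1.** *Given $k$ and $n\times n$ matrices $A,B,C'$ over a ring such that $C'$ and $AB$ disagree in at most $k$ positions, one can compute $AB$ deterministically in $O(kn^2\log n\log\log n)$ time.*

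*Proof.* By Bertrand's postulate there is a prime $p$ with $n\le p\le2n$, and trial division finds one in $O(n^2)$ time. If $2k\ge p$, we multiply $A$ by $B$ directly in $O(n^3)=O(kn^2)$ time. Otherwise, for each $s=0,1,\dots,2k$, we compute in $U[z]/(z^p-1)$ the polynomial

$$
\sum_{l=1}^n\Bigl(\sum_i a_{il}z^i\Bigr)\Bigl(\sum_j b_{lj}z^{sj}\Bigr)-\sum_{i,j}c'_{ij}z^{i+sj}
=\sum_{i,j}e_{ij}z^{i+sj}.
$$

By [3], the left-hand side takes $O(n^2\log n\log\log n)$ time for each $s$.

Let $\sigma_s(i,j)$ be the coefficient of $z^{(i+sj)\bmod p}$. It is the sum of $e_{i'j'}$ over the positions with $i'+sj'\equiv i+sj\pmod p$. For a fixed $(i',j')\ne(i,j)$, this congruence holds for at most one of our values of $s$, because $p$ is prime, $p\ge n$ and $p>2k$. Thus $\sigma_s(i,j)=e_{ij}$ for all but at most $k$ of the $2k+1$ values of $s$.

Consequently, $(i,j)$ is an error exactly when more than $k$ of its coefficients $\sigma_s(i,j)$ are nonzero. We check this for all positions in $O(kn^2)$ time and recompute the erroneous entries in $O(kn)$ time. ∎

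## 6 Final Remarks

The hash functions in [5, Section 6] are described by $O(\log^2n)$ random bits, whereas Algorithm 1 draws fresh vectors for every trimming. The same economy is available to us. Thorup [13] gives a random vector in $\{0,1\}^n$, generated from $O(\log n)$ bits in constant time per coordinate, with the following property. For any fixed $n$ elements of an abelian group, not all zero, the sum of the selected elements is nonzero with probability at least $1/8$.

Draw $t=\lceil\log_{8/7}(2n^{\alpha+3})\rceil$ such vectors once, independently, and use their restrictions as $x$ and $y$ in every trimming. The time analysis is unchanged. For correctness, consider the ideal run in which each trimming deletes exactly the error-free rows and columns, with a fixed rule for halving. This run depends only on the input, and its trimmed blocks have at most $2n^3$ erroneous rows and columns in total. The actual run coincides with it unless all $t$ vectors miss one of these. That happens with probability at most $2n^3(7/8)^t\le n^{-\alpha}$. So Theorem 4.1 holds with $O(\log^2n)$ random bits.

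Finally, on input $C'=0$, Algorithm 1 is an output-sensitive multiplication algorithm over any ring. It computes a product with at most $k$ nonzero entries almost surely in $O((n+k\log k)\,n\log n)$ time.
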